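# Effect of Sequence Disorder and Chain Entropy on Orientation-Dependent Translocation through Nanopores

Claude

*Autonomous unpublished manuscript*

## Abstract

The passage through a nanopore of a polymer made of a single-stranded and a double-stranded block is analyzed theoretically. Earlier theory treated a uniform duplex and neglected entropy. It found that entry by the single-stranded end is always slower, and that for long chains this effect disappears at a single transition. We include random hybridization energies, sequence-dependent rates and the entropic barrier, and derive the long-chain phase diagram of the ratio of the two mean translocation times. Both earlier conclusions change. At low voltages entropy reverses the order of the times, and their ratio vanishes as a power of the chain length. Disorder splits the transition in two. In the new intermediate phase the ratio remains random for arbitrarily long chains, and its distribution is obtained exactly. This phase exists if and only if the pairs of forward and backward rates of the monomers do not lie on one straight line.

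## I. Introduction

Nanopores make it possible to examine DNA and RNA one molecule at a time [1]. A pore that admits only one strand forces paired bases to open, so the duration of a current blockade reports on the stability of the duplex [2,3]. The process is usually described as one-dimensional hopping over a free-energy profile that contains a logarithmic entropic barrier [4].

An inhomogeneous molecule can enter by either end, and the two passage times may differ [5]. Kotsev and Kolomeisky [6] calculated the mean time $\tau_1$ for a leading single-stranded block and the mean time $\tau_2$ for a leading duplex. They observed that $\tau_1>\tau_2$. They also showed that for long chains $r=\tau_1/\tau_2$ changes from a constant above one to exactly one when the electrostatic energy per monomer exceeds the hybridization energy. Entropy, sequence dependence and a full description of the transition were left open. Later work treated block and patterned heteropolymers [7,8] and simulated unzipping [9].

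For one fixed orientation, disorder is well understood. It produces anomalous drift [10,11], in which passage times obey stable laws [12] and are controlled by a Poisson set of deep traps [13,14]. These results do not determine $r$, which requires the joint statistics of two passages of the *same* molecule. Known comparisons of a discrete-time walk with its reversed environment give symmetries [15], including exact equality of the mean times [16]. A sample-specific directional asymmetry was recently reported for a many-particle exclusion process [17]. To our knowledge, the limiting behavior of $r$ for a disordered molecule has not been derived.

In this paper we solve this problem, with entropy included. Section II defines the model, Sec. III presents the results, and Sec. IV summarizes them. The limit laws are proved in the Appendix.

## II. Our Model

The polymer has $m=Na$ double-stranded and $n=N-m$ single-stranded monomers, with $0<a<1$ fixed. Each monomer has charge $q$, the driving energy is $qV>0$, and $\beta=1/k_BT$. The state $k$ counts translocated monomers. It starts from a reflecting boundary at $0$ and is absorbed at $N$. Writing $(l)$ for the $l$th monomer to enter, the free energy is

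$$
\beta F_k=\ln g_k+\beta\sum_{l=1}^k(\varepsilon_{(l)}-qV),\qquad g_k=[(k+1)(N-k+1)]^{\alpha}. \tag{1}
$$

The hybridization energy $\varepsilon$ is positive for paired monomers and zero otherwise. The first term is the standard entropic barrier [4], with $0\le\alpha<1$. An ideal chain has $\alpha=1/2$.

The step $k\to k-1$ has rate $w_{(k)}$. By detailed balance, the step $k-1\to k$ has rate $w_{(k)}e^{-\beta(F_k-F_{k-1})}$. The rate $w$ may depend on the monomer and, continuously, on $V$. Any division of the energy $\varepsilon-qV$ between forward and backward steps is therefore allowed. As in Ref. [6], the partner strand leaves irreversibly when the last pair opens, and all monomers are then unpaired.

We number the duplex monomers $1,\dots,m$ from the junction between the blocks and define

$$
\rho_k=e^{\beta(\varepsilon_k-qV)},\qquad c_k=\frac1{w_k},\qquad u_k=\frac{w_k}{\rho_k},\qquad U_k=\sum_{l=1}^k\ln\rho_l ,\qquad U_0=0. \tag{2}
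$$

Thus $u_k$ is the forward rate without its entropic factor. We also put $x=e^{-\beta qV}$, $S=x/(1-x)$ and $G_k=g_{n+k}$.

The pairs $(\varepsilon_k,w_k)$ are independent and identically distributed, and $\langle\cdot\rangle$ is the average over sequences. The rates of unpaired monomers are arbitrary. All energies are bounded, and all $w$ lie between two positive constants. Below, $\Rightarrow$ denotes convergence in distribution over sequences as $N\to\infty$.

## III. Results and Discussion

The mean time $t_j$ to advance from $j-1$ to $j$ satisfies $w_{(j)}t_j=e^{\beta(F_j-F_{j-1})}(1+w_{(j-1)}t_{j-1})$, with $t_0=0$. Hence $w_{(j)}t_j=\sum_{i<j}e^{\beta(F_j-F_i)}$, where $F$ is the profile in force during that advance. Summing over $j$ and using $g_k=g_{N-k}$ gives

$$
\tau_1=\tau_1(s)+\tau_1(d)+\tau(corr),\qquad \tau_2=\tau_2(s)+\tau_2(d). \tag{3}
$$

Here $\tau_{1,2}(s)$ are the sums of $t_j$ over the single-stranded block, and

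$$
\tau_1(d)=\sum_{0\le i<j\le m}c_j\,e^{U_j-U_i}\frac{G_j}{G_i},\qquad
\tau_2(d)=\sum_{0\le i<j\le m}c_{i+1}\,e^{U_j-U_i}\frac{G_i}{G_j}, \tag{4}
$$

$$
\tau(corr)=\sum_{l=1}^n\frac{x^l}{g_{n-l}}\;\sum_{j=1}^m c_jG_je^{U_j}. \tag{5}
$$

If $\alpha=0$ and all $w$ are equal, then $\tau_1(d)=\tau_2(d)$, which is the mirror symmetry of Ref. [16]. What remains is

$$
\tau_1-\tau_2=\frac1w\sum_{l=1}^n x^l\sum_{k=1}^m\left(e^{U_k}-x^k\right)>0. \tag{6}
$$

In this case the inequality of Ref. [6] holds for every sequence. It is caused entirely by the loss of the partner strand, since without that loss $x^k$ would be replaced by $e^{U_k}$.

Equation (4) reveals two further sources of asymmetry. Reversal inverts the entropic factor, and it moves the kinetic factor $c$ to the opposite end of each segment. Their effects are organized by two voltages,

$$
qV_0=\langle\varepsilon\rangle,\qquad qV_1=k_BT\ln\langle e^{\beta\varepsilon}\rangle , \tag{7}
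$$

which bound the region of anomalous forward drift [10,11], and by one kinetic parameter,

$$
\Delta=\mathrm{Var}(1/u)\,\mathrm{Var}(\rho)-\mathrm{Cov}(1/u,\rho)^2\ge0 . \tag{8}
$$

Any disorder in $\varepsilon$ makes $V_1>V_0$. In that case $\Delta=0$ exactly when $1/u=b_0+b_1\rho$ for constants $b_0,b_1$. Equivalently, all rate pairs $(u,w)$ lie on the line $b_0u+b_1w=1$.

**Low voltages, $V<V_0$.** We find

$$
[Na(1-a)]^{2\alpha}\,r\;\Rightarrow\;
\frac{S+\sum_{i\ge0}e^{-U_i}}{\sum_{i\ge0}c_{i+1}e^{-U_i}}\cdot
\frac{\sum_{i\ge0}(i+1)^{\alpha}\,\tilde c_{i+1}e^{-\tilde U_i}}{\sum_{i\ge0}(i+1)^{-\alpha}e^{-\tilde U_i}} . \tag{9}
$$

Tildes refer to an independent sequence, which represents the duplex read from its free end. For a uniform duplex this becomes

$$
r\simeq\frac{1-e^{-\beta\varepsilon}}{1-e^{-\beta qV}}\cdot
\frac{\mathrm{Li}_{-\alpha}(1/\rho)}{\mathrm{Li}_{\alpha}(1/\rho)}\cdot[Na(1-a)]^{-2\alpha}, \tag{10}
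$$

where $\mathrm{Li}_\alpha(z)=\sum_{k\ge1}z^k/k^\alpha$. Setting $\alpha=0$ recovers the long-chain result of Ref. [6] for equal attempt frequencies.

For every $\alpha>0$, however, $r\to0$, so a long molecule passes *faster* with its single-stranded end first. In that orientation unzipping begins high on the entropic barrier and ends at its foot. In the other orientation it must climb the barrier. Entropy changes $\ln\tau$ only by a term of order $\ln N$, but the leading exponentials cancel in $r$. For $\varepsilon=2k_BT$ and $qV=0.1k_BT$, Eq. (10) gives $r\approx9$ without entropy and $r\approx10/[Na(1-a)]$ for an ideal chain.

**Intermediate voltages, $V_0<V<V_1$.** Let $\mu\in(0,1)$ solve $\langle\rho^\mu\rangle=1$. Here and at $V=V_1$ we assume that the possible values of $\ln\rho$ are not all integer multiples of one number. This excludes at most countably many voltages.

We introduce a positive random variable $C$ through

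$$
\langle\psi(C)\rangle=\lim_{\ell\to\infty}\frac{\langle A_\ell^\mu\,\psi(B_\ell/A_\ell)\rangle}{\langle A_\ell^\mu\rangle},\qquad
A_\ell=\sum_{j=1}^\ell e^{U_j},\quad B_\ell=\sum_{j=1}^\ell c_je^{U_j}, \tag{11}
$$

for continuous $\psi$. Physically, $C$ is the weighted average of $1/w$ around the top of a high barrier. Our central result is

$$
r\;\Rightarrow\;r_\infty=\frac{\sum_{p\ge1}\Gamma_p^{-1/\mu}\,C_p}{\sum_{p\ge1}\Gamma_p^{-1/\mu}\,C'_p}. \tag{12}
$$

The $\Gamma_p$ are the points of a unit Poisson process on $(0,\infty)$. All $C_p$ and $C_p'$ are copies of $C$, independent of each other and of that process. Moreover, **$C$ is nonrandom if and only if $\Delta=0$.** Thus $r\to1$ when $\Delta=0$, while for $\Delta>0$

$$
P(r_\infty>z)=\frac12+\frac1{\pi\mu}\arctan\!\left[\frac{\langle \mathrm{sgn}(C-zC')\,|C-zC'|^\mu\rangle}{\langle|C-zC'|^\mu\rangle}\tan\frac{\pi\mu}2\right]. \tag{13}
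$$

Each long molecule then has its own faster orientation, and the two possibilities are equally likely.

The free-energy landscape explains this result. A few deep traps control the passage, and they have the same depths in both orientations. Reversal exchanges the bottom of each trap with the top of its barrier. The escape prefactor is set by the mobility of the monomers at the top, so the two orientations probe different short pieces of the sequence. A longer chain contains deeper traps but no more dominant ones, and the difference never averages out.

The condition $\Delta=0$ holds for every two-letter duplex, for uniform $w$, and for rates with constant $u+w$, which correspond to discrete-time walks. The new phase is therefore absent from these commonly used models. It is nevertheless generic. For example, the usual splitting $u\propto\rho^{-\theta}$, $w\propto\rho^{1-\theta}$ with $0<\theta<1$ makes $1/u$ strictly concave in $\rho$. Three distinct energies then suffice for $\Delta>0$.

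Two energies also suffice if A and T share an energy but have different mobilities. For equally frequent energies $\langle\varepsilon\rangle\pm k_BT$, the phase has width $q(V_1-V_0)=k_BT\ln\cosh1\approx0.43k_BT$. At room temperature this is about 11 mV for $q=e$, and 110 mV for a screened charge $q=0.1e$.

**High voltages, $V\ge V_1$.** Now $r\to1$ in probability. The parameter $\Delta$ still controls the difference of the times. When $\langle\rho^2\rangle<1$,

$$
\lim_{N\to\infty}\frac{\langle(\tau_1-\tau_2)^2\rangle}{N}=\frac{2a\,\Delta}{(1-\langle\rho\rangle)^2\,(1-\langle\rho^2\rangle)} . \tag{14}
$$

For $\Delta>0$ the root-mean-square difference is of order $\sqrt N$, the same order as the ordinary diffusive spread of passage times.

**The two transitions.** For $\Delta>0$ the upper transition is continuous. As $V\uparrow V_1$, we have $1-\mu\simeq\beta q(V_1-V)/\langle\rho\ln\rho\rangle$, and the distribution (13) collapses with a Cauchy shape:

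$$
P\!\left(\frac{r_\infty-1}{1-\mu}>\zeta\right)\to\frac12-\frac1\pi\arctan\frac{\zeta}{\Lambda},\qquad
\Lambda=\left.\frac{\pi\langle|C-C'|\rangle}{2\langle C\rangle}\right|_{V_1}. \tag{15}
$$

At $V=V_0$ a disordered duplex has a landscape of Sinai type [18]. Let $W$ be Brownian motion, and let $(s^*,t^*)$ maximize $W(t)-W(s)$ over $0\le s\le t\le1$. Then

$$
r\;\Rightarrow\;\frac{C}{C'}\left[\frac{f(t^*)}{f(s^*)}\right]^{2\alpha},\qquad f(s)=(1-a+as)(1-s). \tag{16}
$$

Here $C$ and $C'$ are given by Eq. (11) with $\mu=0$, and $C$, $C'$ and $W$ are independent.

For a uniform duplex the two transitions merge. In the window $\beta(\varepsilon-qV)=z/m$,

$$
r\to\frac{I_\alpha(z)}{I_{-\alpha}(z)},\qquad I_\alpha(z)=\int_0^1\!dt\int_0^t\!ds\;e^{z(t-s)}\left[\frac{f(t)}{f(s)}\right]^\alpha . \tag{17}
$$

## IV. Summary and Conclusions

We obtained the long-chain orientation dependence of translocation for a partly double-stranded polymer with random energies, sequence-dependent rates and an entropic barrier. Generically there are three phases. Below $V_0$, entropy makes entry by the single-stranded end faster by a factor of order $N^{2\alpha}$. Between $V_0$ and $V_1$, the ratio of the times is specific to each molecule and follows Eq. (13). Above $V_1$, the ratio tends to one. The single parameter $\Delta$ decides whether the middle phase exists, and it also fixes the residual asymmetry at strong fields.

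The analysis assumes equilibrated coils, one entropic exponent, uncorrelated sequences and no escape back out of the pore. It omits folding and the entropy of the peeled strand. The countable set of voltages excluded in Sec. III is not treated.

## Appendix

Orders of magnitude of random quantities are meant in probability. We repeatedly use $(\sum z_i)^p\le\sum z_i^p$ for $z_i\ge0$ and $0<p\le1$.

### 1. Entropic factors

The identity $g_{i+d}/g_i=[1+d/(i+1)]^\alpha[1-d/(N-i+1)]^\alpha$ and the symmetry of $g$ give

$$
\frac{g_j}{g_i}\le1+|j-i|,\qquad \left|\frac{g_{i+d}}{g_i}-1\right|\le\frac{d}{\min(i+1,N-i+1)} . \tag{A1}
$$

In the single-stranded block, $w_{(j)}t_j=\sum_{d=1}^jx^dg_j/g_{j-d}$ in both orientations. Therefore

$$
\tau_{1,2}(s)=S\sum_{\text{block}}w^{-1}+O(\ln N)=O(N). \tag{A2}
$$

In the window of Eq. (17), $e^{U_j}$ and $G_j/G_0$ are bounded, so $\tau(corr)=O(N)$ as well. After division by $m^2$, Eqs. (4) become Riemann sums for $cI_{\pm\alpha}(z)$. The singularity at $t=1$ is an integrable power because $\alpha<1$. This proves Eq. (17).

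### 2. Low voltages

For $V<V_0$, $U_m$ grows linearly and $\langle\rho^{-p}\rangle<1$ for some $p\in(0,1]$. Extend the sums (4) to all $0\le i<m$ and $1\le j\le m$. Each added term has $i\ge j$, and hence $\langle e^{p(U_j-U_i)}\rangle\le1$. The added terms and $\tau_{1,2}(s)$ are thus at most polynomial in $N$, and are negligible against the exponentially large remainder.

The extended sums factorize. With $\tilde U_i=U_m-U_{m-i}$ and $\tilde c_{i+1}=c_{m-i}$,

$$
\tau_1\simeq e^{U_m}\left[\sum_{l=1}^n\frac{x^l}{g_{n-l}}+\sum_{i<m}\frac{e^{-U_i}}{G_i}\right]\sum_{i<m}\tilde c_{i+1}G_{m-i}e^{-\tilde U_i},
$$

$$
\tau_2\simeq e^{U_m}\left[\sum_{i<m}c_{i+1}G_ie^{-U_i}\right]\sum_{i<m}\frac{e^{-\tilde U_i}}{G_{m-i}} . \tag{A3}
$$

At fixed $i$ and $l$, we have $G_i/G_0\to1$, $g_{n-l}/G_0\to1$ and $G_{m-i}/G_m\to(i+1)^\alpha$. By (A1) and the geometric decay of $\langle e^{-pU_i}\rangle$, the tails of the normalized series are small uniformly in $N$. The truncated series at the two ends involve disjoint monomers and are independent. Since $G_m/G_0\simeq[Na(1-a)]^{-\alpha}$, Eq. (9) follows.

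### 3. Reduction for $V>V_0$, and high voltages

Let $D_1$ and $D_2$ be the sums (4) without the factors $G$:

$$
D_1=\sum_{1\le i\le j\le m}\rho_i\cdots\rho_j\,c_j,\qquad D_2=\sum_{1\le i\le j\le m}c_i\,\rho_i\cdots\rho_j .
$$

Choose $p\in(0,1]$ with $\langle\rho^p\rangle<1$. By (A1), $\langle\tau(corr)^p\rangle$ is bounded. Also, for $\sigma=1,2$,

$$
\langle|\tau_\sigma(d)-D_\sigma|^p\rangle\le\text{const}\sum_{d\ge1}d^p\langle\rho^p\rangle^d\sum_{i=1}^{N+1}i^{-p}.
$$

Hence

$$
\tau_\sigma=D_\sigma+\tau_\sigma(s)+O(N^{1/p-1}\ln N). \tag{A4}
$$

For $V>V_1$ take $p=1$. Extending the sum over $j$ in $D_\sigma$ to infinity adds a term of bounded mean. The ergodic theorem then gives $D_\sigma/m\to\langle1/u\rangle/(1-\langle\rho\rangle)$ for both orientations. Together with (A2), this proves $r\to1$.

If $\langle\rho^2\rangle<1$, the triangle inequality in mean-square norm similarly gives $\tau_1-\tau_2=D_1-D_2+O(\ln N)$ in that norm. Define

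$$
L_k=\sum_{i=1}^{k-1}\rho_i\cdots\rho_{k-1},\qquad R_k=\sum_{j=k+1}^m\rho_{k+1}\cdots\rho_j,
$$

so that $D_1-D_2=\sum_{k=1}^m(L_k-R_k)/u_k$. Counting segments shows that $\sum\rho_k(L_k-R_k)=0$ and $\sum(L_k-R_k)=R_0-L_{m+1}$. Write $1/u_k=b_0+b_1\rho_k+\eta_k$, with $b_0,b_1$ chosen so that $\langle\eta\rangle=\langle\eta\rho\rangle=0$. Then, exactly,

$$
D_1-D_2=\sum_{k=1}^m\eta_k(L_k-R_k)+b_0(R_0-L_{m+1}). \tag{A5}
$$

The last term has bounded norm. Terms $k\ne l$ of the sum are orthogonal, because their product depends on monomer $k$ only through $\eta_k$ times an affine function of $\rho_k$.

Far from the ends, $L_k$ and $R_k$ are independent with a common limiting law. The recursion $L_{k+1}=\rho_k(1+L_k)$ gives

$$
\mathrm{Var}\,L=\frac{\mathrm{Var}\,\rho}{(1-\langle\rho\rangle)^2(1-\langle\rho^2\rangle)} .
$$

The mean square of (A5) is therefore $2m\langle\eta^2\rangle\mathrm{Var}\,L+o(m)$. Since $\langle\eta^2\rangle\mathrm{Var}\,\rho=\Delta$, Eq. (14) follows.

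### 4. The variable $C$ for $0<\mu\le1$

Put $\mathbf X_\ell=(A_\ell,B_\ell)$, $\mathbf X=\mathbf X_\infty$ and $\mathbf v=(1,c)$. Then $\mathbf X_{\ell+1}$ is distributed as $\rho(\mathbf v+\mathbf X_\ell)$, where $(\rho,c)$ is an independent monomer. For $\mathbf y\in\mathbb R^2$ define

$$
H(\mathbf y)=\left\langle\rho^\mu\left(|\mathbf y\cdot(\mathbf v+\mathbf X)|^\mu-|\mathbf y\cdot\mathbf X|^\mu\right)\right\rangle,\qquad H_0=H(1,0)>0. \tag{A6}
$$

The averaged quantity is bounded because $\mu\le1$. Since $\langle\rho^\mu\rangle=1$, dominated convergence shows that the successive differences of $\langle|\mathbf y\cdot\mathbf X_\ell|^\mu\rangle$ tend to $H(\mathbf y)$. Hence $\langle|\mathbf y\cdot\mathbf X_\ell|^\mu\rangle/\ell\to H(\mathbf y)$.

The weighted laws in Eq. (11) are supported in $[c_{\min},c_{\max}]$, and every subsequential limit obeys

$$
H(\mathbf y)=H_0\,\langle|y_1+y_2C|^\mu\rangle . \tag{A7}
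$$

This identity determines the law of $C$. For $\mu<1$, expansion in $y_2$ gives all its moments. For $\mu=1$, two derivatives in $y_1$ give the law itself. The limit (11) therefore exists.

We now use the Kesten–Goldie theorem ([19], Theorem 4.1 of Goldie). Let $\rho$ be as above, let $Q$ be bounded, and let $Z$ be independent of $(\rho,Q)$ and distributed as $\rho Z+Q$. Then

$$
t^\mu P(|Z|>t)\to\frac{\langle|\rho Z+Q|^\mu-|\rho Z|^\mu\rangle}{\mu M}\quad(t\to\infty),\qquad M=\langle\rho^\mu\ln\rho\rangle .
$$

The limit vanishes if and only if $Q=b(1-\rho)$ almost surely for some constant $b$.

For $Z=\mathbf y\cdot\mathbf X$ and $Q=\rho\,\mathbf y\cdot\mathbf v$, the numerator is $H(\mathbf y)$. By (A7), $C$ equals a constant $C_0$ exactly when $H(-C_0,1)=0$. This is equivalent to $1/u=C_0\rho+b(1-\rho)$, which proves the criterion $\Delta=0$.

Integrating the tail gives, for $y_1,y_2\ge0$ and $\lambda\to0$,

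$$
\langle1-e^{-\lambda\mathbf y\cdot\mathbf X}\rangle=\phi(\lambda)[H(\mathbf y)+o(1)],\qquad
\phi(\lambda)=\begin{cases}\Gamma(1-\mu)\lambda^\mu/(\mu M),&\mu<1,\\ \lambda\ln(1/\lambda)/M,&\mu=1.\end{cases} \tag{A8}
$$

The convergence is uniform for bounded $\mathbf y$, because the left side is monotone in each component and $H$ is continuous.

### 5. Joint law of the two times

We compare Laplace transforms for successive lengths. Related differencing arguments, and stable limits for affine recursions, appear in Ref. [20]. The factorization of a trap into a bottom and a top appears, for one orientation, in Ref. [13].

Fix $s_1,s_2\ge0$ and set $\Omega_{ij}=(s_1c_j+s_2c_i)\rho_i\cdots\rho_j$. Define

$$
E_\ell=\sum_{1\le i\le j\le\ell}\Omega_{ij},\qquad Y_\ell=\sum_{i=1}^\ell\sum_{j=i}^\infty\Omega_{ij},\qquad\Phi_\ell=\langle e^{-\lambda Y_\ell}\rangle ,
$$

so that $E_m=s_1D_1+s_2D_2$. Let $\mathbf X^{(\ell)}$ be the copy of $\mathbf X$ built from the monomers after $\ell$. Then

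$$
Y_\ell=E_\ell+\mathbf y_\ell\cdot\mathbf X^{(\ell)},\qquad Y_{\ell-1}=E_\ell-\Omega_{\ell\ell}+\mathbf y'_\ell\cdot\mathbf X^{(\ell)},
$$

$$
\mathbf y_\ell=\sum_{i=1}^\ell\rho_i\cdots\rho_\ell\,(s_2c_i,s_1),\qquad \mathbf y'_\ell=\mathbf y_\ell-\rho_\ell(s_2c_\ell,s_1).
$$

In $\Phi_{\ell-1}-\Phi_\ell$, dropping the bounded term $\Omega_{\ell\ell}$ costs $O(\lambda)=o(\phi)$. Next average over $\mathbf X^{(\ell)}$, which is independent of $E_\ell$, $\mathbf y_\ell$ and $\mathbf y_\ell'$. Since $\mathbf y_\ell-\mathbf y'_\ell$ is bounded, (A8) bounds the conditional difference by a constant times $\phi$. The vectors $\mathbf y_\ell$ are bounded in probability, uniformly in $\ell$. Hence, uniformly in $\ell$,

$$
\Phi_{\ell-1}-\Phi_\ell=\phi\left[\langle e^{-\lambda E_\ell}h_\ell\rangle+o(1)\right],\qquad h_\ell=H(\mathbf y_\ell)-H(\mathbf y'_\ell). \tag{A9}
$$

By (A7), $|H(\mathbf y)-H(\mathbf y')|\le H(\mathbf y-\mathbf y')$. Thus $h_\ell$ is bounded and $H$ is uniformly continuous.

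For $\ell>K$, let $h^K_\ell$ be obtained by keeping only the terms $i>\ell-K$ in $\mathbf y_\ell$ and $\mathbf y_\ell'$. For $p<\mu$, the omitted part has a $p$th moment that decays geometrically in $K$. So $\langle|h_\ell-h_\ell^K|\rangle\to0$ as $K\to\infty$, uniformly in $\ell$.

At fixed $K$, both $E_\ell-E_{\ell-K}$ and $Y_{\ell-1}-E_{\ell-K}$ have bounded $p$th moments. They vanish in probability when multiplied by $\lambda$. Furthermore, $E_{\ell-K}$ is independent of $h_\ell^K$. Taking $\lambda\to0$ and then $K\to\infty$, the average in (A9) therefore factorizes:

$$
\Phi_\ell=(1-\kappa\phi)\Phi_{\ell-1}+o(\phi),\qquad \kappa=\lim_{\ell\to\infty}\langle h_\ell\rangle , \tag{A10}
$$

uniformly in $\ell>K$. The first $K$ steps change $\Phi$ only by $O(K\phi)$.

To evaluate $\kappa$, read the monomers downward from $\ell$. In the limit, $\mathbf y_\ell$ becomes $(s_2B,s_1A)$ with $(A,B)=\rho(\mathbf v+\mathbf X)$. The vector $\mathbf y_\ell'$ has the same form with $(A,B)=\rho\mathbf X$. Applying (A7), then (A6), and then (A7) again,

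$$
\kappa=H_0\langle H(s_1C,s_2)\rangle=H_0^2\,\langle(s_1C+s_2C')^\mu\rangle .
$$

Choose $\lambda\to0$ so that $m\phi(\lambda)=1$, and iterate (A10) from $\Phi_0=1$. Since $Y_m-E_m$ is bounded in probability,

$$
\langle e^{-\lambda(s_1D_1+s_2D_2)}\rangle\to\exp\left[-H_0^2\langle(s_1C+s_2C')^\mu\rangle\right]. \tag{A11}
$$

Here $1/\lambda$ is of order $N^{1/\mu}$ for $\mu<1$, and of order $N\ln N$ for $\mu=1$. By (A2) and (A4), with $p$ close to $\mu$, we may replace $D_\sigma$ by $\tau_\sigma$.

At $\mu=1$ the exponent is proportional to $s_1+s_2$. Both scaled times then converge to the same positive constant, and $r\to1$.

For $\mu<1$, (A11) is the Laplace transform of a constant multiple of $\sum_p\Gamma_p^{-1/\mu}(C_p,C'_p)$. This proves Eq. (12).

For bounded, independent, identically distributed $\xi_p$ that are not identically zero, $\sum_p\Gamma_p^{-1/\mu}\xi_p$ is strictly stable. Its skewness is $\chi=\langle\mathrm{sgn}(\xi)|\xi|^\mu\rangle/\langle|\xi|^\mu\rangle$, and it is positive with probability $1/2+(\pi\mu)^{-1}\arctan[\chi\tan(\pi\mu/2)]$ [21]. Taking $\xi=C-zC'$ proves Eq. (13).

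### 6. The upper transition

By dominated convergence, $H$ is continuous as $V\uparrow V_1$. By (A7), so is the law of $C$. Put $\delta=1-\mu$ and $z=1+\delta\zeta$, with $\zeta\neq0$. The numerator in Eq. (13) vanishes at $z=1$ by symmetry, so it equals

$$
-\mu\left\langle C'\int_1^z|C-z'C'|^{-\delta}\,dz'\right\rangle .
$$

The mean of the integrand over this interval lies between $\text{const}^{-\delta}$ and $(c_{\min}\delta|\zeta|/2)^{-\delta}/\mu$. Both bounds tend to one, so the numerator is $-\delta\zeta\langle C\rangle[1+o(1)]$. The denominator tends to $\langle|C-C'|\rangle>0$, and $\tan(\pi\mu/2)\simeq2/(\pi\delta)$. This gives Eq. (15). The stated expression for $1-\mu$ follows by differentiating $\langle\rho^\mu\rangle=1$.

### 7. The lower transition

At $V=V_0$, $U$ is a centered walk with bounded steps. For any such walk $Z$ started at $z\ge0$, let $P_j(z)$ be the probability of staying nonnegative for $j$ steps. We use two known facts ([22], Lemmas 2.1 and 2.3):

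- $P_j(0)$ is regularly varying with index $-1/2$. The ratio $P_j(z)/P_j(0)$ converges and is at most $\text{const}\,(1+z)$.
- Under this conditioning, the rescaled walk converges to the Brownian meander for every fixed $z$.

By the Markov property, the first $k$ conditioned steps, together with their values of $c$, converge in law and become independent of the meander.

The tail $\sum_{k<i\le j}e^{-Z_i}$ is small in probability as $j\to\infty$ and then $k\to\infty$. Indeed, the conditional mean of its part with $i\le j/2$ is at most

$$
\text{const}\sum_{i>k}\left\langle(1+Z_i)e^{-Z_i};\;Z_1,\dots,Z_i\ge0\right\rangle .
$$

Reversing the steps turns the full series into the integral of $(1+z)e^{-z}$ against the renewal measure of the ascending ladder heights, which is finite. The part with $i>j/2$ vanishes because the meander is positive on $[1/2,1]$.

The same conclusions hold under strictly positive conditioning. By the tail bound, the absence of returns to zero is decided by the first steps, and it has positive limiting probability.

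Now split $U_0,\dots,U_\ell$ at its first maximum. The relative position of the maximum converges to the arcsine law, which has no mass at $0$ or $1$. Given that position, the depths below the maximum on its two sides are independent conditioned walks. Up to a small error, $B_\ell/A_\ell$ depends only on their first steps. The rescaled path depends on the relative position and the two meanders. Hence $B_\ell/A_\ell\Rightarrow C$, jointly with the Brownian limit of the path and independently of it.

The maximizer $(s^*,t^*)$ is almost surely unique. This follows from the fact that a continuous Gaussian process on a $\sigma$-compact space cannot attain its maximum twice if all differences between distinct points have nonzero variance ([23], Lemma 2.6), applied on $s<t$. The oscillation of $W$ near the endpoints gives $0<s^*<t^*<1$ and $W(t^*)-W(s^*)>\max W$.

By Donsker's theorem, the pairs in Eq. (4) outside any macroscopic neighborhood of the maximizer are suppressed exponentially in $\sqrt m$. So are $\tau(corr)$ and $\tau_{1,2}(s)$.

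Divide the duplex into $K$ equal stretches. With probability tending to one as $K\to\infty$, the points $s^*$ and $t^*$ lie inside different stretches $I$ and $J$. On this event,

$$
r\simeq\left[\frac{f(t^*)}{f(s^*)}\right]^{2\alpha}\frac{\sum_{j\in J}c_je^{U_j}}{\sum_{j\in J}e^{U_j}}\cdot\frac{\sum_{i\in I}e^{-U_i}}{\sum_{i\in I}c_{i+1}e^{-U_i}} .
$$

The last two factors are $B/A$ for stretch $J$, and $A/B$ for stretch $I$ read backward. Different stretches are independent. For each fixed pair $(I,J)$, these factors therefore converge to $C$ and $1/C'$, independent of each other and of $W$. Summing over $(I,J)$ and letting $K\to\infty$ proves Eq. (16).

## References

1. J. J. Kasianowicz, E. Brandin, D. Branton and D. W. Deamer, Proc. Natl. Acad. Sci. USA **93**, 13770 (1996).
2. A. F. Sauer-Budge, J. A. Nyamwanda, D. K. Lubensky and D. Branton, Phys. Rev. Lett. **90**, 238101 (2003).
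3. J. Mathé, H. Visram, V. Viasnoff, Y. Rabin and A. Meller, Biophys. J. **87**, 3205 (2004).
4. W. Sung and P. J. Park, Phys. Rev. Lett. **77**, 783 (1996); M. Muthukumar, J. Chem. Phys. **111**, 10371 (1999).
5. M. Muthukumar, Electrophoresis **23**, 1417 (2002).
6. S. Kotsev and A. B. Kolomeisky, arXiv:cond-mat/0606739 (2006).
7. K. Luo, T. Ala-Nissila, S.-C. Ying and A. Bhattacharya, Phys. Rev. Lett. **100**, 058101 (2008).
8. A. Mohan, A. B. Kolomeisky and M. Pasquali, J. Chem. Phys. **128**, 125104 (2008); S. Mirigian, Y. Wang and M. Muthukumar, J. Chem. Phys. **137**, 064904 (2012).
9. A. Suma, V. Carnevale and C. Micheletti, Phys. Rev. Lett. **130**, 048101 (2023).
10. B. Derrida, J. Stat. Phys. **31**, 433 (1983).
11. Y. Kafri, D. K. Lubensky and D. R. Nelson, Biophys. J. **86**, 3373 (2004).
12. H. Kesten, M. V. Kozlov and F. Spitzer, Compositio Math. **30**, 145 (1975).
13. N. Enriquez, C. Sabot and O. Zindy, Ann. Inst. Fourier **59**, 2469 (2009).
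14. D. Dolgopyat and I. Goldsheid, arXiv:1012.2503; J. Peterson and G. Samorodnitsky, arXiv:1011.6366; N. Enriquez, C. Sabot, L. Tournier and O. Zindy, arXiv:1012.1959.
15. D. Piau, arXiv:math/0510038, and references therein.
16. A. Cassel, S. Mannor and G. Tennenholtz, arXiv:2007.13232.
17. I. Sakai and T. Akimoto, arXiv:2609.03560.
18. Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).
19. H. Kesten, Acta Math. **131**, 207 (1973); C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).
20. K. Bartkiewicz, A. Jakubowski, T. Mikosch and O. Wintenberger, Probab. Theory Relat. Fields **150**, 337 (2011); D. Buraczewski, E. Damek and Y. Guivarc'h, *ibid.* **148**, 333 (2010).
21. V. M. Zolotarev, *One-Dimensional Stable Distributions* (AMS, 1986); G. Samorodnitsky and M. S. Taqqu, *Stable Non-Gaussian Random Processes* (Chapman and Hall, 1994).
22. V. I. Afanasyev, J. Geiger, G. Kersting and V. A. Vatutin, Ann. Probab. **33**, 645 (2005).
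23. J. Kim and D. Pollard, Ann. Statist. **18**, 191 (1990).
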